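\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{examples}[theorem]{\bf Examples}
\newtheorem{problems}[theorem]{\bf Problems}

\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Out}{\operatorname{Out}}

\begin{document}

\title{$n$--Arc Connected Peano Continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite subset $S$ of a space $X$, let $X_S$ be the graph on $S$ in which two points are adjacent when some arc joins them and avoids the rest of $S$. We show that every finite subset of a Peano continuum $X$ lies on an arc if and only if every $X_S$ has a Hamiltonian path. This extends the characterization of $\omega$--arc connectedness from graphs to all Peano continua, and solves a problem of Espinoza, Gartside and Mamatelashvili on regular continua. Further, if $n$ given points lie on no arc, this is witnessed by a set $S$ of size $2^{O(n)}$. The same results hold for simple closed curves. The $n$--arc connected Peano continua form a $\Pi_3$--complete set for $2\le n\le\omega$.
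\end{abstract}

\maketitle

\section{Introduction}

A space is {\it $n$--arc connected} ($n$--ac) if each of its subsets with at most $n$ points lies on an arc, and {\it $\omega$--ac} if each finite subset does. Replacing arcs by circles (simple closed curves) gives the properties {\it $n$--cc} and {\it $\omega$--cc}. A {\it Peano continuum} is a non--degenerate, locally connected, compact, connected metric space. Among the Peano continua are the finite connected graphs and, more generally, the {\it regular} continua, which have a base of open sets with finite boundaries.

Espinoza, Gartside and Mamatelashvili \cite{egm} proved that a finite graph is $\omega$--ac if and only if it is $7$--ac, and that there are just six such graphs. They asked for a characterization of the $\omega$--ac regular continua. Since then Gartside, Mamatelashvili and Pitz \cite{gmp} have classified the $n$--ac graphs, finite or infinite, for every $n$, and Gartside and Pitz \cite{gp} have transferred that classification to Freudenthal compactifications of locally finite graphs. For larger classes there are negative results. For each $n\ge2$ there are $2^{\aleph_0}$ regular (even graph--like) continua which are $n$--ac and not $(n+1)$--ac, and there are $2^{\aleph_0}$ which are $\omega$--cc \cite{gp}. So neither the number $7$ nor the finite list survives. For rational continua, $\omega$--arc connectedness has no Borel characterization at all \cite{egkm}.

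We characterize $n$--ac and $\omega$--ac in the class of all Peano continua. Given a finite $S\subseteq X$, the {\it torso} $X_S$ is the simple graph with vertex set $S$ in which $a$ and $b$ are adjacent if some arc from $a$ to $b$ meets $S$ only in its end points. In a Peano continuum this says that $a$ and $b$ are in the closure of one component of $X\setminus S$ (Lemma~\ref{closure}), so the torsos are determined by the way finite sets separate $X$. The words {\it path} and {\it cycle} always have their combinatorial meaning.

An arc through a set $F\subseteq S$ gives a path through $F$ in $X_S$: list the points of $S$ in the order the arc visits them. In the same way a circle gives a cycle, provided $|F|\ge3$. Three examples show what is involved in reversing this observation.

\begin{examples}\label{exs} \

\begin{itemize}
\item[(A)] Let $X$ be a finite connected graph with $b\ge1$ branch points, $\ell$ end points and $e$ edges, vertices of degree two being suppressed. Let $S$ consist of the branch points and one interior point of each edge. The latter points are pairwise non--adjacent in $X_S$. So if $X_S$ has a Hamiltonian path then $e\le b+1$, that is, $\ell+\sum(\deg v-2)\le2$, where $v$ runs over the branch points. This leaves the lollipop, figure eight, dumbbell and theta curve. Together with the arc and the circle, these are the six graphs of \cite{egm}.

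\item[(B)] All torsos of the disc are complete. But if $a,b,c,d$ lie in this order on its boundary, the path $a,c,b,d$ comes from no arc. Thus a converse must allow the order of the points to change.

\item[(C)] There is a continuum, not locally connected, which has only complete torsos and is not $3$--ac (Proposition~\ref{nonlc}).
\end{itemize}
\end{examples}

In Section~\ref{chars} we show that in a Peano continuum the torsos detect every obstruction. For regular continua the first theorem answers the question from \cite{egm}.

\begin{theorem}\label{main1}
Let $X$ be a Peano continuum.
\begin{itemize}
\item[1)] $X$ is $\omega$--ac if and only if every torso of $X$ has a Hamiltonian path.
\item[2)] $X$ is $\omega$--cc if and only if every torso of $X$ with at least three vertices has a Hamiltonian cycle.
\end{itemize}
\end{theorem}

This is an immediate consequence of a theorem about a single set of points, in which the size of the obstruction is bounded independently of the space. Put
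\[ b(k)=3(2k+1)^2\,144^{k}\qquad\text{and}\qquad c(n)=(2n+1)\,b(n+1). \]

\begin{theorem}\label{main2}
For a set $F$ of $n\ge2$ points in a Peano continuum $X$ the following are equivalent:
\begin{itemize}
\item[1)] $F$ lies on an arc in $X$,
\item[2)] $F$ lies on a path in $X_S$ for every finite $S\supseteq F$,
\item[3)] $F$ lies on a path in $X_S$ for every $S\supseteq F$ with $|S|\le c(n)$.
\end{itemize}
For $n\ge3$ the same holds with circles and cycles in place of arcs and paths.
\end{theorem}

Hence for each $n$ the $n$--ac Peano continua are defined by {\it finitely many forbidden torsos}, namely the graphs on at most $c(n)$ vertices in which some $n$ vertices lie on no path. In Section~\ref{cplxty} we deduce the exact complexity of these properties. It is the same as that found in \cite{egm} for the six $\omega$--ac graphs.

\begin{theorem}\label{main3}
Let $N\ge2$ and $2\le n\le\omega$. The $n$--ac Peano continua form a $\Pi_3$--complete subset of the hyperspace of subcontinua of $[0,1]^N$.
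\end{theorem}

Most of the work goes into Theorem~\ref{main2} for finite graphs, where the whole content is the bound on $|S|$. The closest earlier results we know are those of Watkins and Mesner \cite{wm}, who found the obstructions to a cycle through three vertices, and through $k$ vertices of a $(k-1)$--connected graph. Our proof starts from the sum of determinants in characteristic two that Wahlstr\"om \cite{wahl}, following Bj\"orklund, Husfeldt and Taslaman \cite{bht}, used to detect such cycles. Passing to an edge--maximal graph is the device of Lov\'asz's proof of Tutte's theorem \cite{lov}. Bounding by algebraic means the number of vertices which cannot be bypassed is an idea used for cut problems by Kratsch and Wahlstr\"om \cite{kw}.

\section{Characterizations}\label{chars}

We treat finite graphs first, and then obtain Theorem~\ref{main2} by a limiting argument. The last subsection contains an application and Example~(C).

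\subsection{Finite Graphs}

In this subsection graphs are finite, simple and combinatorial. For $S\subseteq V(G)$, two vertices of $S$ are adjacent in $G_S$ when they are joined by a path in $G$ with no inner vertex in $S$. This agrees with the topological definition.

\begin{theorem}\label{finite}
Let $F$ be a set of $n$ vertices of a graph $G$.
\begin{itemize}
\item[1)] If $n\ge3$ and $F$ lies on no cycle of $G$, then $F$ lies on no cycle of $G_S$ for some $S\supseteq F$ with $|S|\le b(n)$.
\item[2)] If $n\ge2$ and $F$ lies on no path of $G$, then $F$ lies on no path of $G_S$ for some $S\supseteq F$ with $|S|\le b(n+1)$.
\end{itemize}
\end{theorem}

Let $G$ have vertex set $V$, and let $T\subseteq V$ be a set of $d=2k$ vertices, divided into $k\ge1$ pairs. A {\it linkage} is a union of $k$ disjoint paths whose $2k$ ends are the vertices of $T$. Adding to a linkage one new edge for each pair produces a disjoint union of cycles. If there is only one cycle, the linkage is {\it closing}. Call $G$ {\it saturated} if it has no closing linkage, but acquires one when any missing edge is added. Write $N[a]$ for the set consisting of $a$ and its neighbors. A vertex is {\it simplicial} if its neighbors are pairwise adjacent.

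\begin{proposition}\label{sat}
A saturated graph has at most $30(d+1)^2\,12^{d-1}$ vertices which are not simplicial.
\end{proposition}

We prove this through a sequence of lemmas. All fields have characteristic two, so determinants carry no signs. We write $C[I,J]$ for the submatrix of $C$ with rows $I$ and columns $J$. Fix $t_0\in T$. Below, $I$ ranges over the subsets of $T$ which contain $t_0$ and exactly one vertex from each pair, and $J=T\setminus I$. For a symmetric $V\times V$ matrix $C$ put
\[ P(C)=\sum_I\det C[V\setminus J,\,V\setminus I]. \]
Say that $C$ is {\it supported on $G$} if $C_{ab}=0$ whenever $b\notin N[a]$. It is {\it generic for $G$} if, in addition, its remaining entries, one for each vertex and edge, are algebraically independent over $\mathbb F_2$. The first lemma is a form of Wahlstr\"om's criterion \cite{wahl}.

\begin{lemma}\label{det}
If $G$ has no closing linkage, then $P(C)=0$ for all $C$ supported on $G$. If $G$ has a closing linkage, then $P(C)\ne0$ for all $C$ generic for $G$.
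\end{lemma}

\begin{proof}
Let $C$ be supported on $G$. A bijection $V\setminus J\to V\setminus I$ consists of $k$ disjoint directed paths from $I$ to $J$ and a permutation of the other vertices. Hence
\[ P(C)=\sum_L\nu(L)\,\det C[V\setminus V(L),V\setminus V(L)]\prod_{ab\in E(L)}C_{ab}, \]
where $L$ runs over the linkages of $G$, and $\nu(L)$ counts the sets $I$ containing exactly one end of each path of $L$. Suppose $L$ and the pairs form $r$ cycles. A set $I$ is counted precisely when it takes every second vertex of $T$ around each cycle. As $t_0\in I$, we get $\nu(L)=2^{r-1}$, so only closing linkages contribute.

If $L$ is closing, put $1$ at the edges of $L$ and at the diagonal positions outside $V(L)$, and $0$ elsewhere. Then $P$ takes the value $1$, so $P$ is a non--zero polynomial in the entries allowed by $G$.
\end{proof}

Until Proposition~\ref{sat} is proved, $G$ is saturated and $A$ is a generic matrix for $G$ over an algebraically closed field $K$. All principal minors of $A$ are non--zero. By Jacobi's formula for complementary minors, so are those of $A^{-1}$. Identify the vertices with the standard basis of $K^V$, and put
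\[ \ip\xi\eta=\xi^{\top}A^{-1}\eta,\qquad h(\xi)=(\ip t\xi)_{t\in T}\in K^T,\qquad B=A^{-1}[T,T]. \]
A vector of $K^V$ is {\it local} if it is a multiple of a vertex, or a linear combination of two adjacent vertices. For $z_1,\dots,z_r\in K^T$ and an $r\times r$ matrix $\Gamma$ define
\[ \Psi(z_1,\dots,z_r;\Gamma)=\sum_I\det\begin{pmatrix}B[I,J]&Z_I\\ Z_J^{\top}&\Gamma\end{pmatrix}, \]
where $Z$ is the matrix with columns $z_1,\dots,z_r$, and the subscripts select rows.

\begin{lemma}\label{psi}
Let $r\ge0$ and let $\xi_1,\dots,\xi_r$ be local. Let $\Gamma$ have zero diagonal and entries $\Gamma_{ij}=\ip{\xi_i}{\xi_j}$ for $i\ne j$. Then $\Psi(h(\xi_1),\dots,h(\xi_r);\Gamma)=0$.
\end{lemma}

\begin{proof}
For the moment let the $\xi_i$ be arbitrary. Let $\Xi$, $E_I$ and $E_J$ be the matrices whose columns are the $\xi_i$, the vertices in $I$ and the vertices in $J$. Let $\Lambda$ be diagonal, with non--zero entries $\lambda_1,\dots,\lambda_r$. Evaluate the determinant of
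\[ \begin{pmatrix}A&E_J&\Xi\\ E_I^{\top}&0&0\\ \Xi^{\top}&0&\Lambda\end{pmatrix} \]
once by the Schur complement of $\Lambda$ and once by that of $A$. Summing over $I$ gives
\begin{equation}\label{schur}
\lambda_1\cdots\lambda_r\,P\Big(A+\sum_i\lambda_i^{-1}\xi_i\xi_i^{\top}\Big)
=\det A\cdot\Psi\big(h(\xi_1),\dots,h(\xi_r);\,\Xi^{\top}A^{-1}\Xi+\Lambda\big).
\end{equation}
When the $\xi_i$ are local, the left side is zero by Lemma~\ref{det}. The right side is a polynomial in the $\lambda_i$, so it vanishes for all their values. Take $\lambda_i=\ip{\xi_i}{\xi_i}$.
\end{proof}

We need the cases $r\le3$. Define bilinear forms on $K^T$ by
\[ q(z,z')=\sum_I\det\begin{pmatrix}B[I,J]&z_I\\ (z'_J)^{\top}&0\end{pmatrix},\qquad M(z,z')=q(z,z')+q(z',z). \]
Also let $R(z,z')=\Psi(z,z';0)$, which is a quadratic form in each argument. Take local vectors $\xi_1,\xi_2,\xi_3$, and write $z_i=h(\xi_i)$ and $\gamma_{ij}=\ip{\xi_i}{\xi_j}$. The cases $r=0$ and $r=1$ say that
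\begin{equation}\label{one}
\sum_I\det B[I,J]=0,\qquad q(z_1,z_1)=0.
\end{equation}
For $r=2$ expand in powers of $\gamma_{12}$. The coefficient of $\gamma_{12}^2$ is the sum in \eqref{one}, and so
\begin{equation}\label{two}
\gamma_{12}\,M(z_1,z_2)=R(z_1,z_2).
\end{equation}
For $r=3$ each determinant has a zero in its last corner, so it is bilinear in its last row and last column. Thus $\Psi$ is a quadratic form in $(z_3,\gamma_{13},\gamma_{23})$. The coefficients of $\gamma_{13}^2$ and $\gamma_{23}^2$ are $q(z_2,z_2)=0$ and $q(z_1,z_1)=0$, and the coefficient of $\gamma_{13}\gamma_{23}$ is $M(z_1,z_2)$. Therefore
\begin{equation}\label{three}
M(z_1,z_2)\,\gamma_{13}\gamma_{23}=\gamma_{13}\,\ell_1(z_3)+\gamma_{23}\,\ell_2(z_3)+Q(z_3),
\end{equation}
where $\ell_1,\ell_2$ are linear forms and $Q$ is a quadratic form. Their coefficients are polynomials in $\xi_1$ and $\xi_2$, and do not depend on $\xi_3$.

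For a vertex $a$, let $m_a$ be the linear form $m_a(z)=M(h(a),z)$.

\begin{lemma}\label{adj}
For vertices $a$ and $b$, we have $m_a(h(b))=0$ if and only if $b\in N[a]$.
\end{lemma}

\begin{proof}
Let $\xi=a+b$. By \eqref{one}, $m_a(h(b))=q(h(\xi),h(\xi))$. If $b\in N[a]$ then $\xi$ is local, and this is zero. Otherwise $G+ab$ has a closing linkage. For an indeterminate $\tau$, the matrix $A+\tau\xi\xi^{\top}$ is generic for $G+ab$. So by Lemma~\ref{det}, $P(A+\lambda^{-1}\xi\xi^{\top})\ne0$ for some non--zero $\lambda\in K$. By the first part of \eqref{one}, the right side of \eqref{schur} equals $\det A\cdot q(h(\xi),h(\xi))$, which is therefore not zero.
\end{proof}

Let $\Out(a)=\{b\in N[a]:N[b]\not\subseteq N[a]\}$.

\begin{lemma}\label{out}
$|\Out(a)|\le d$ for every vertex $a$.
\end{lemma}

\begin{proof}
Define $\phi\in K^V$ by $\phi_b=m_a(h(b))$. Its support is $W=V\setminus N[a]$, and $\Out(a)$ is the set of vertices outside $W$ with a neighbor in $W$. Since $\phi$ is a combination of the columns of $A^{-1}$ indexed by $T$,
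\begin{equation}\label{harm}
\sum_{w\in W}A_{bw}\phi_w=0\qquad\text{for all }b\notin T.
\end{equation}
The matrix $A[W\setminus T,W\setminus T]$ is invertible. So the equations with $b\in W\setminus T$ express all of $\phi$ rationally in terms of the entries of $A[W,W]$ and the values $\phi_t$ for $t\in W\cap T$.

For each $b\in\Out(a)\setminus T$ mark one edge $bw$ with $w\in W$. Equation \eqref{harm} for $b$ expresses $A_{bw}$ rationally in terms of $\phi$ and unmarked entries. Hence all entries of $A$ lie in a field generated by the unmarked entries and $|W\cap T|$ further elements. Comparing transcendence degrees gives $|\Out(a)\setminus T|\le|W\cap T|$. Finally, $\Out(a)\cap T\subseteq T\setminus W$.
\end{proof}

Let $U_0$ be the set of non--simplicial vertices. For each $v\in U_0$ fix two distinct, non--adjacent neighbors $u_v$ and $w_v$ of $v$.

\begin{lemma}\label{select}
There is $U\subseteq U_0$ with $|U_0|\le30(d+1)^2|U|$ such that $m_{u_v}(h(w_{v'}))\ne0$ for all $v,v'\in U$.
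\end{lemma}

\begin{proof}
Let $p=1/(d+1)$. Independently color each of the distinct sets of the form $N[a]$ red with probability $p/2$ and blue with probability $p/2$, and otherwise leave it uncolored. Call a vertex $a$ red (blue) if $N[a]$ is red (blue) and $N[b]$ is uncolored for all $b\in\Out(a)$. If $a$ is red and $b$ is blue, then $b\notin N[a]$. For otherwise, since $N[a]\ne N[b]$, we would have $b\in\Out(a)$ or $a\in\Out(b)$.

Let $U$ be the set of $v\in U_0$ with $u_v$ red and $w_v$ blue. By Lemma~\ref{adj} it has the required non--vanishing property. If $b\in\Out(u_v)$ then $N[b]\ne N[u_v]$, and also $N[b]\ne N[w_v]$ because $u_v\in N[b]$. The same holds with $u_v$ and $w_v$ exchanged, and $N[u_v]\neq N[w_v]$. So by Lemma~\ref{out} the probability that $v\in U$ is at least
\[ (p/2)^2(1-p)^{2d}\ge\frac1{4e^2(d+1)^2}\ge\frac1{30(d+1)^2}. \]
Take a coloring for which $|U|$ is at least its expected value.
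\end{proof}

The next lemma is the key step. It says that for $v\in U_0$ and local $\eta$, the quantity $\ip v\eta$ is both rational and integral over the $d$ coordinates of $h(\eta)$.

\begin{lemma}\label{integral}
For each $v\in U_0$ there are a cubic form $f_v(z)$ on $K^T$ and a quartic form $\chi_v(y,z)$ on $K\times K^T$, with $\chi_v(y,0)=y^4$, such that for all local $\eta$
\[ \ip v\eta\;m_{u_v}(h(\eta))^2=f_v(h(\eta))\qquad\text{and}\qquad\chi_v\big(\ip v\eta,h(\eta)\big)=0. \]
\end{lemma}

\begin{proof}
Write $u=u_v$, $w=w_v$, $z=h(\eta)$ and $g_a=\ip a\eta$. For $s\in K$, apply \eqref{two} to the local vectors $u+sv$ and $\eta$:
\[ (g_u+sg_v)\big(m_u(z)+s\,m_v(z)\big)=R_0(z)+sR_1(z)+s^2R_2(z). \]
Here the $R_i$ are quadratic forms not depending on $\eta$. Comparing coefficients gives $g_um_u=R_0$ and $g_vm_u+g_um_v=R_1$ at $z$. So $f_v=R_1m_u+R_0m_v$ is as required.

Next, for $s,t\in K$, apply \eqref{three} to $\xi_1=v+su$, $\xi_2=v+tw$ and $\xi_3=\eta$. By Lemma~\ref{adj}, $M(z_1,z_2)=\mu st$ with $\mu=m_u(h(w))\ne0$. Thus
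\[ \mu st\,(g_v+sg_u)(g_v+tg_w)=(g_v+sg_u)\ell_1(z)+(g_v+tg_w)\ell_2(z)+Q(z), \]
where $\ell_1,\ell_2,Q$ depend polynomially on $s$ and $t$. Compare the coefficients of $st$, $s^2t$ and $st^2$, and divide by $\mu$. With $\mathbf g=(g_v,g_u,g_w)^{\top}$ we obtain
\[ g_v\,\mathbf g=\mathbf q(z)+\mathbf L(z)\,\mathbf g, \]
where $\mathbf q$ is a column of three quadratic forms and $\mathbf L$ is a $3\times3$ matrix of linear forms, neither depending on $\eta$. So $(1,g_v,g_u,g_w)^{\top}$ is an eigenvector, with eigenvalue $g_v$, of the $4\times4$ matrix
\[ \Theta(z)=\begin{pmatrix}0&(1\ 0\ 0)\\ \mathbf q(z)&\mathbf L(z)\end{pmatrix}. \]
Let $\chi_v(y,z)$ be the characteristic polynomial of $\Theta(z)$. For $\lambda\ne0$, conjugation by $\operatorname{diag}(\lambda,1,1,1)$ takes $\Theta(\lambda z)$ to $\lambda\Theta(z)$. Hence $\chi_v$ is homogeneous of degree four, and it is monic in $y$.
\end{proof}

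To count the vertices in $U$ we use three standard facts about an irreducible projective variety $Y$ over $K$. See \cite{fulton} for the first two and \cite{eh} for the third.
\begin{itemize}
\item[(i)] (B\'ezout) If a form of degree $e$ does not vanish on $Y$, then the components of its zero set in $Y$ have dimension $\dim Y-1$, and their degrees sum to at most $e\deg Y$.
\item[(ii)] If a linear projection, with center disjoint from a projective variety $Y'$, maps $Y'$ birationally onto $Y$, then $\deg Y'=\deg Y$.
\item[(iii)] The projective span of $Y$ has dimension at most $\deg Y+\dim Y-1$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{sat}]
Take $U$ from Lemma~\ref{select}. We show that $|U|\le12^{d-1}$. For $v\in U$ put
\[ \Phi_v(z)=\chi_v\big(f_v(z),\,m_{u_v}(z)^2z\big). \]
This is a form of degree $12$, possibly zero. By Lemma~\ref{integral} it vanishes at $h(\eta)$ for all local $\eta$. Let $\mathcal Z\subseteq\mathbb P^{d-1}$ be the common zero set of these forms.

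Give an irreducible variety $Y$ the weight $12^{\dim Y}\deg Y$. Start with the list whose only member is $\mathbb P^{d-1}$. As long as some $\Phi_v$ does not vanish on some member $Y$, replace $Y$ by the components of the zero set of $\Phi_v$ in $Y$. By (i) the process stops, and the total weight never increases. So $\mathcal Z$ is the union of finitely many irreducible varieties of total weight at most $12^{d-1}$.

For $v\in U$ we have $h(w_v)\ne0$, so $h(v)$ and $h(w_v)$ span a point or a line of $\mathbb P^{d-1}$. It lies in $\mathcal Z$, and hence in a member $Y$ of the list. Assign $v$ to one such $Y$, and let $U_Y$ be the set of vertices assigned to $Y$. Since $\deg Y+\dim Y$ is at most the weight of $Y$, it suffices to prove that $|U_Y|\le\deg Y+\dim Y$.

For $v\in U_Y$ the form $m_{u_v}$ does not vanish on $Y$, as it is non--zero at $h(w_v)$. So
\[ [z]\longmapsto[\,z:(y_v)_{v\in U_Y}],\qquad y_v=f_v(z)/m_{u_v}(z)^2, \]
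is defined on the dense open subset of $Y$ where all these forms are non--zero. Let $Y'\subseteq\mathbb P^{d+|U_Y|-1}$ be the closure of its image. Because $\Phi_v$ vanishes on $Y$, the equations $\chi_v(y_v,z)=0$ hold on $Y'$. As $\chi_v(y,0)=y^4$, no point of $Y'$ has $z=0$. Projection to the $z$ coordinates maps $Y'$ birationally onto $Y$. By (ii), $Y'$ has the same degree and dimension as $Y$.

By (iii) it remains to show that the coordinates $y_v$ are linearly independent on $Y'$. Suppose $\sum_v\lambda_vy_v$ vanishes on $Y'$. Take $v'\in U_Y$ and let $\eta=v'+tw_{v'}$. By Lemma~\ref{select}, for all but finitely many $t\in K$ we have $m_{u_v}(h(\eta))\ne0$ for every $v\in U_Y$. For these $t$ the point $[h(\eta)]$ is in $Y$, and by Lemma~\ref{integral} its image has $y_v=\ip v\eta$. Thus $\sum_v\lambda_v\ip v{v'+tw_{v'}}=0$ for infinitely many $t$, and so also for $t=0$. As $v'$ was arbitrary, $(\lambda_v)$ is in the kernel of $A^{-1}[U_Y,U_Y]$. This matrix is invertible, so every $\lambda_v$ is zero.
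\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
1) Form $G'$ by replacing each vertex of $F$ with a pair of copies, two vertices being adjacent in $G'$ when their originals are adjacent in $G$. Let $T$ be the set of the $d=2n$ copies. A closing linkage in $G'$ would give a cycle through $F$ in $G$. So we can add edges to $G'$ to obtain a saturated graph $G''$. Let $S'$ consist of $T$ and the non--simplicial vertices of $G''$, and let $S$ be the corresponding set of vertices of $G$. By Proposition~\ref{sat},
\[ |S|\le d+30(d+1)^2\,12^{d-1}\le b(n). \]

Every edge $ab$ of $G'_{S'}$ is an edge of $G''$. Indeed, take a shortest path in $G''$ from $a$ to $b$ with no inner vertex in $S'$. An inner vertex would be simplicial and could be skipped, so there is none. Now a cycle through $F$ in $G_S$, cut open at the vertices of $F$, would give a closing linkage in $G'_{S'}$, and hence in $G''$. So there is no such cycle.

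2) Add a vertex $\infty$ adjacent to all others. Then $F\cup\{\infty\}$ lies on no cycle. Apply 1), and delete $\infty$ from the resulting set.
\end{proof}

\subsection{Peano Continua}

Let $X$ be a Peano continuum. Components of open subsets of $X$ are open and arc connected \cite{nadler}. We also use the case $n=2$ of Menger's $n$--od theorem \cite{menger,nob}: {\it a point of a Peano continuum which is not an interior point of any arc has arbitrarily small open neighborhoods with one--point boundary.}

\begin{lemma}\label{closure}
Let $S\subseteq X$ be finite. The closure of each component of $X\setminus S$ is a Peano continuum. Distinct points $a,b\in S$ are adjacent in $X_S$ if and only if $a,b\in\cl D$ for some such component $D$.
\end{lemma}

\begin{proof}
A component $D$ is open, and $\cl D\setminus D\subseteq S$. Let $s\in\cl D\setminus D$, and let $W$ be a connected open set with $W\cap S=\{s\}$. Then $W\cap D$ is a union of components of $W\setminus\{s\}$, each of which has $s$ in its closure. So $W\cap\cl D$ is connected, and $\cl D$ is locally connected. If $a,b\in\cl D$ then $D\cup\{a,b\}$ is connected and open in $\cl D$, so it contains an arc from $a$ to $b$. The converse is clear.
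\end{proof}

In this situation we say that $D$ {\it carries} the edge $ab$.

We wish to approximate $X$ by an increasing sequence of finite graphs. Arcs starting at a point of $F$ may cross each other infinitely often, so we fix in advance the ones to be used. Say that an arc starting at $x$ {\it begins in} a set $D$ if some initial segment of it lies in $D\cup\{x\}$. Initial segments are always non--degenerate.

\begin{lemma}\label{legs}
For each $x\in X$ there is a countable family of arcs starting at $x$, called the \emph{legs} at $x$, with the following properties.
\begin{itemize}
\item[(a)] Any two legs have initial segments meeting only in $x$.
\item[(b)] Let $W$ be an open neighborhood of $x$, and $D$ a component of $W\setminus\{x\}$. If some arc starting at $x$ begins in $D$, then so does a leg. If $x$ is an interior point of an arc in $D\cup\{x\}$, then two legs begin in $D$.
\end{itemize}
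\end{lemma}

\begin{proof}
Call two arcs starting at $x$ equivalent if they begin in the same component of $W\setminus\{x\}$ for every open $W\ni x$. Inequivalent arcs have initial segments meeting only in $x$. For each $W'$ in a countable base at $x$, and each of the countably many components of $W'\setminus\{x\}$, select two equivalence classes beginning in that component, or all of them if there are fewer than two. From each selected class take as legs two arcs meeting only in $x$, if the class contains such a pair, and a single arc otherwise. Then (a) holds.

For (b) take a basic $W'\subseteq W$. An arc beginning in $D$ begins in a component of $W'\setminus\{x\}$ contained in $D$, and so does some leg. Now suppose two arcs begin in $D$ and meet only in $x$. If they begin in different components of $W'\setminus\{x\}$, or in one component in which at least two classes begin, then two selected classes begin in $D$. Otherwise both arcs belong to one selected class, and that class supplies two legs.
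\end{proof}

In the next lemma a {\it graph in $X$} is a finite union of points and arcs, with the arcs meeting only at end points. It need not be connected.

\begin{lemma}\label{approx}
For each finite $F\subseteq X$ there are graphs $F=G_1\subseteq G_2\subseteq\cdots$ in $X$ such that:
\begin{itemize}
\item[(a)] each leg at a point of $F$ has an initial segment in some $G_j$, and
\item[(b)] if $O\subseteq X\setminus F$ is open and connected, then any two points of $O\cap\bigcup_jG_j$ are joined by an arc in some $O\cap G_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a countable base $\mathcal B$ of connected open sets for $X\setminus F$. Near each $x\in F$, each of our graphs $G$ will consist of $x$ and initial segments of finitely many legs. The following three extensions of $G$ preserve this property.

First, given a leg at $x\in F$ not yet used, add an initial segment of it which meets $G$ only in $x$. Lemma~\ref{legs}(a) allows this. Second, given $O\in\mathcal B$, add a point of $O$.

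Third, given $O\in\mathcal B$ and two components of $G\cap O$, connect them inside $O$ as follows. Take an arc $\alpha\subseteq O$ from the first to the second. The components of $G\cap O$ are open in $G$ and closed in $O$, so $\alpha$ meets only finitely many of them, each in a compact set. Add the subarc of $\alpha$ from its last point in the first component to its next point in $G$. Repeat from the component just reached, until the second component is reached. This adds finitely many arcs, each meeting the rest of the graph only at its ends.

Each graph gives rise to countably many such tasks, so by the usual bookkeeping we can carry out every task that arises. Then (a) holds, $\bigcup_jG_j$ is dense, and (b) holds for $O\in\mathcal B$. For general $O$, join the two points by a finite chain of basic sets in $O$, and pick a point of $\bigcup_jG_j$ in the intersection of each two consecutive links.
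\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We saw in the Introduction that 1) implies 2), and clearly 2) implies 3). We prove that 3) implies 1) for circles, and then give the changes needed for arcs. Assume 3), and suppose that $F$ lies on no circle.

\medskip
\noindent{\bf Step 1: the limit of the obstructions.} Take the graphs $G_j$ of Lemma~\ref{approx}. Subdivide each to make it a simple graph with $F$ among its vertices. By Theorem~\ref{finite} there are sets $S_j$ with $F\subseteq S_j\subseteq G_j$ and $|S_j|\le b(n+1)$, such that $F$ lies on no cycle of $(G_j)_{S_j}$. Passing to a subsequence, we may assume that the $S_j$ converge in the Hausdorff metric to a set $S$. Then $F\subseteq S$ and $|S|\le b(n+1)$.

\medskip
\noindent{\bf Step 2: a good cycle in $X_S$.} Let $x\in F$, and let $D$ be a component of $X\setminus S$ carrying an edge at $x$. Call $D$ {\it narrow at $x$} if $x$ is not an interior point of any arc in $D\cup\{x\}$, or equivalently in $\cl D$. In that case Menger's theorem, applied to $\cl D$, gives a point $z(x,D)\in D$ which belongs to every subcontinuum of $\cl D$ containing $x$ and another point of $S$.

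Call an edge of $X_S$ {\it scarce} if at most two components carry it. Let $S^+$ consist of $S$ and all points $z(x,D)$ where $x\in F$, $D$ carries a scarce edge at $x$, and $D$ is narrow at $x$. Then $|S^+|\le(2n+1)|S|\le c(n)$. So $F$ lies on a cycle $C$ of $X_{S^+}$.

Let $s_1,\dots,s_m$ be the vertices of $C$ which are in $S$, in cyclic order, with indices read modulo $m$. Choose an arc witnessing each edge of $C$ between $s_i$ and $s_{i+1}$, and let $L_i$ be the union of these arcs. Then $L_i\setminus\{s_i,s_{i+1}\}$ is a connected subset of $X\setminus S$, so it lies in a component $D_i$ carrying $s_is_{i+1}$. Note that no point of $S^+\setminus S$ is in two of the $L_i$.

Suppose that $s_i\in F$, that $s_{i-1}s_i$ and $s_is_{i+1}$ are scarce, and that $D_{i-1}=D_i$. This component is not narrow at $s_i$, since otherwise $z(s_i,D_i)$ would be a point of $S^+\setminus S$ in $L_{i-1}\cap L_i$. Now go through the edges $s_is_{i+1}$ which are not scarce, one at a time, and replace $D_i$ by a carrier different from the current $D_{i-1}$ and $D_{i+1}$. At the end each $D_i$ carries $s_is_{i+1}$, and
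\begin{equation}\label{wide}
\text{if $s_i\in F$ and $D_{i-1}=D_i$, then $D_i$ is not narrow at $s_i$.}
\end{equation}

\medskip
\noindent{\bf Step 3: back to the graphs.} For each $x=s_i\in F$ apply Lemma~\ref{legs}(b) with $W=(X\setminus S)\cup\{x\}$. By \eqref{wide} there are two distinct legs at $x$, one beginning in $D_{i-1}$ and the other in $D_i$. Short initial segments of them form an arc $\alpha_x$ which runs from a point $x^-\in D_{i-1}$ through $x$ to a point $x^+\in D_i$. We take them so short that $\alpha_x\cap S=\{x\}$, that the $\alpha_x$ are pairwise disjoint, and that they lie in $G_j$ for all large $j$.

Let $x=s_i$, and let $y=s_l$ be the next point of $F$ around the cycle. The set
\[ D_i\cup\{s_{i+1}\}\cup D_{i+1}\cup\dots\cup\{s_{l-1}\}\cup D_{l-1} \]
is arc connected, so it contains an arc from $x^+$ to $y^-$. Choose a connected open neighborhood $O_x$ of this arc with $\cl{O_x}\cap S\subseteq\{s_{i+1},\dots,s_{l-1}\}$. In particular $O_x$ misses $F$.

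Let $\Omega$ be the set of points belonging to at least two of the $2n$ compact sets $\alpha_x$ and $\cl{O_x}$, for $x\in F$. Then $\Omega$ is compact and disjoint from $S$. So for all large $j$ it is disjoint from $S_j$. Also, by Lemma~\ref{approx}(b), for all large $j$ each $O_x\cap G_j$ contains an arc $\beta_x$ from $x^+$ to $y^-$. Fix such a $j$, and traverse the arcs $\alpha_x,\beta_x,\alpha_y,\beta_y,\dots$ in cyclic order. This closed curve lies in $G_j$ and visits all of $F$. Since $S_j$ misses $\Omega$, it visits no point of $S_j$ twice. The points of $S_j$ which it visits, taken in order, form a cycle through $F$ in $(G_j)_{S_j}$. This contradicts the choice of $S_j$.

\medskip
For arcs, use part 2) of Theorem~\ref{finite} in Step 1. In Step 2, $C$ is a path, which we shorten so that its ends $s_1$ and $s_m$ are in $F$, and \eqref{wide} concerns only $1<i<m$. In Step 3 use a single leg at each of $s_1$ and $s_m$, and omit $O_{s_m}$. The same argument then gives a path through $F$ in $(G_j)_{S_j}$.
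\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
An arc containing $S$ gives a Hamiltonian path of $X_S$. Conversely, if all torsos have Hamiltonian paths, then every finite $F$ with at least two points satisfies 2) of Theorem~\ref{main2}. The argument for circles is the same.
\end{proof}

\subsection{An Application and a Counterexample}

Theorem~\ref{main1} turns results on Hamiltonian cycles in finite graphs into results on continua. Here is one in which a fixed amount of connectivity gives circles through any number of points.

\begin{corollary}\label{four}
Let $X$ be a Peano continuum in which no point separates a connected open set into three or more components. If no set of at most three points separates $X$, then $X$ is $\omega$--cc.
\end{corollary}

\begin{proof}
Let $S$ be finite, with $|S|\ge3$. Each $s\in S$ is in the closure of one or two components of $X\setminus S$. Form a finite multigraph $H$ whose vertices are these components, with each $s$ as a loop or an edge. An edge cut of $H$ is a set separating $X$, so $H$ has one vertex or is $4$--edge--connected. By Jaeger's theorem \cite{jaeger}, such a multigraph has a closed trail (trivial, if there is one vertex) through all its vertices.

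As in \cite{hnw}, list the edges of the trail in order, and insert each remaining edge at a visit of the trail to one of its ends. This orders $S$ cyclically so that consecutive points are in the closure of a common component. By Lemma~\ref{closure}, $X_S$ has a Hamiltonian cycle. Apply Theorem~\ref{main1}.
\end{proof}

It is not enough to exclude separating sets of at most two points. Take a disc for each vertex of the Petersen graph, and glue two discs at a boundary point for each edge, using different points for different edges. A circle through the ten centers would enter and leave each disc exactly once, but the Petersen graph has no Hamiltonian cycle.

Next we show that local connectedness cannot be dropped from Theorems~\ref{main1} and~\ref{main2}.

\begin{proposition}\label{nonlc}
There is a continuum $X\subseteq\mathbb R^3$ which is not $3$--ac, and all of whose torsos are complete.
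\end{proposition}

\begin{proof}
Let $Q=[1,3]\times[-1,1]^2$, let $o$ be the origin, and let $p_k=(2^{-k},0,0)$ for $k\ge0$. Take distinct half--planes $H_k$ bounded by the first axis. Let $E_k$ be the convex hull of $p_k$, $p_{k+1}$ and the two points of $H_k$ with first coordinate $1$ at distances $2^{-k-1}$ and $2^{-k-2}$ from the axis. The $E_k$ converge to the segment $[o,p_0]$, so $E=\{o\}\cup\bigcup_kE_k$ is a continuum. Let $X$ be the union of $Q$, $E$, and two congruent copies of $E$ attached in the same way to two other faces of $Q$.

Each $E_k$ is a disc meeting $Q$ in a segment. So for finite $S$ and $a\in S$ there is an arc from $a$ to the interior of $Q$ which avoids $S\setminus\{a\}$. (If $a=o$, first run along the axis to $p_k$, with $k$ large.) It follows that $X_S$ is complete.

Let $\alpha$ be an arc starting at $o$, short enough to miss $Q$. For all large $k$ it meets $C_k=E_0\cup\dots\cup E_{k-1}$. Let $y$ be its first point in $C_k$, and suppose $y\ne p_k$. Then $y\notin[o,p_k]$, so just before reaching $y$ the arc avoids the axis. By connectedness that part of $\alpha$ stays in one half--plane, and so in one $E_l$, with $l\ge k$. Hence $y\in E_l\cap C_k\subseteq\{p_k\}$, a contradiction.

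Thus every arc starting at $o$ contains all but finitely many $p_k$. So $o$ is an end point of every arc containing it. The same is true of its two copies, and no arc contains all three.
\end{proof}

\section{Complexity of Characterizations}\label{cplxty}

Let $\mathcal C$ be the space of subcontinua of $[0,1]^N$ with the Hausdorff metric. Recall that the $\Pi_3$ sets are the $F_{\sigma\delta}$ sets, and their complements are the $\Sigma_3$ sets. A $\Pi_3$ set is {\it $\Pi_3$--complete} if every $\Pi_3$ subset of the Cantor set is a continuous preimage of it. The Peano continua form a $\Pi_3$ subset of $\mathcal C$ (a classical fact, see \cite{dm}), and
\[ P_3=\{\beta\in2^{\mathbb N\times\mathbb N}:\text{for each $j$, $\beta(j,k)=1$ for only finitely many $k$}\} \]
is $\Pi_3$--complete \cite{kech}. Here $\mathbb N=\{1,2,\dots\}$.

Let $H$ be a graph on $\{1,\dots,m\}$. Say that $X$ {\it has pattern $H$} if it has a subset $S=\{s_1,\dots,s_m\}$ of size $m$ such that $ij$ is an edge of $H$ whenever $s_is_j$ is an edge of $X_S$.

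\begin{lemma}\label{pattern}
There is a $\Sigma_3$ subset of $\mathcal C$ whose Peano members are exactly the Peano continua with pattern $H$.
\end{lemma}

\begin{proof}
Write $B(p,\rho)$ and $\cl B(p,\rho)$ for open and closed balls. For $\delta,\varepsilon>0$ let $\mathcal O(\delta,\varepsilon)$ be the set of $X\in\mathcal C$ for which there are points $p_1,\dots,p_m$ of the cube, at mutual distances at least $\delta$, and $\rho\in(0,\varepsilon)$, such that:
\begin{itemize}
\item[(a)] $X$ meets each $B(p_i,\rho)$, and
\item[(b)] if $i\ne j$ are non--adjacent in $H$, then no subcontinuum of $X\setminus\bigcup_{l\ne i,j}B(p_l,\rho)$ meets both $\cl B(p_i,\rho)$ and $\cl B(p_j,\rho)$.
\end{itemize}
For fixed $p_i$ and $\rho$ both conditions are open in $X$, the second by compactness of $\mathcal C$. So $\mathcal O(\delta,\varepsilon)$ is open, and $\bigcup_\delta\bigcap_\varepsilon\mathcal O(\delta,\varepsilon)$, taken over positive rationals, is $\Sigma_3$. We check that this set works.

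Let $X$ be a Peano continuum, and suppose $S$ witnesses pattern $H$. If $i\ne j$ are non--adjacent in $H$, then $s_i$ and $s_j$ lie in different components of $X\setminus(S\setminus\{s_i,s_j\})$. These components are open in $X$, so (a) and (b) hold with $p_i=s_i$ and all small $\rho$.

Conversely, suppose the Peano continuum $X$ is in $\mathcal O(\delta,1/r)$ for every $r$, with witnesses $p_i^r$ and $\rho_r$. Along a subsequence the $p_i^r$ converge to distinct points $s_i$, which are in $X$ by (a). Suppose an arc joins $s_i$ to $s_j$ and avoids the other $s_l$. Adding small closed connected neighborhoods of $s_i$ and $s_j$, we get a subcontinuum of $X$ which still avoids the other $s_l$. For large $r$ in the subsequence it misses $B(p_l^r,\rho_r)$ for all $l\ne i,j$, and by (a) it meets both $B(p_i^r,\rho_r)$ and $B(p_j^r,\rho_r)$. By (b), $ij$ is an edge of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
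By Theorem~\ref{main2}, a Peano continuum fails to be $n$--ac exactly when it has pattern $H$ for some finite graph $H$ in which a set of at most $n$ vertices lies on no path. There are countably many such $H$. So by Lemma~\ref{pattern} the $n$--ac Peano continua form a $\Pi_3$ set.

For completeness we reduce $P_3$, as in \cite{egm} letting a row with infinitely many ones destroy local connectedness. Choose pairwise disjoint closed intervals $J_{jk}\subseteq(2^{-j},2^{1-j})$ converging to the point $2^{-j}$ as $k\to\infty$. Let $f_\beta:[0,1]\to[0,1/2]$ be the tent function of height $2^{-j}\beta(j,k)$ on each $J_{jk}$, and zero elsewhere. As $f_\beta$ is lower semicontinuous,
\[ X_\beta=\{(s,t)\in[0,1]^2:t\ge f_\beta(s)\} \]
is a continuum. It contains the full vertical segments over the ends of each $J_{jk}$, and only finitely many $J_{jk}$ exceed a given length. Hence $\beta\mapsto X_\beta$ is continuous.

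If $\beta\in P_3$ then $f_\beta$ is continuous, so $X_\beta$ is a disc and is $\omega$--ac. If row $j$ of $\beta$ has infinitely many ones, then $X_\beta$ is not locally connected at $(2^{-j},0)$. Thus $P_3$ is the preimage of the set of $n$--ac Peano continua.
\end{proof}

The regular continua form a Borel set \cite{dm}. So the $\omega$--ac regular continua do too, unlike the $\omega$--ac rational continua.

\section{Open Problems}

We do not expect the bound $c(n)$ to be close to best possible, and it is far too large for the forbidden torsos to be found by a search.

\begin{problems} \

\begin{itemize}
\item Can $c(n)$ in Theorem~\ref{main2} be replaced by a polynomial in $n$?

Our proof shows that it would suffice to do this for finite graphs.

\item For small $n$, find a short list of forbidden torsos for the $n$--ac Peano continua.

The results of \cite{gmp} are a model. Explicit conditions of this kind are requested in \cite{gp} for graph--like compactifications of locally finite graphs. Theorem~\ref{main2} applies to those spaces and shows that a finite list exists.
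\end{itemize}
\end{problems}

\end{document}
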